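# The exact multiplier algebras of twisted convolution and of the Moyal product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soloviev proved that, for a class of nuclear test function spaces $E$, the algebra of twisted convolution multipliers contains the dual $M'(E)$ of the space of pointwise multipliers. Under weaker hypotheses we determine this algebra and its topology exactly. We also decide when two deformation parameters give the same algebra, and we show that Soloviev's inclusion is an equality for some standard spaces and strict for others. For example, the Moyal multipliers of the Gelfand–Shilov space $S^\beta_\alpha$, $\alpha>\beta$, are precisely its pointwise multipliers.

## 1. Introduction

Let $S=S(\mathbb R^d)$ be the Schwartz space. We write
$$\hat f(\xi)=\int f(t)e^{-i\xi\cdot t}dt,\quad \check f(t)=f(-t),\quad T_xf(t)=f(t-x),\quad M_\xi f(t)=e^{i\xi\cdot t}f(t),$$
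and $\pi(x,\xi)=M_\xi T_x$. Pairings are bilinear, $|x|$ is the maximum norm, and $a=O(c)$ means that $a\le Cc$ everywhere.

Let $\theta$ be a real skew-symmetric form on $\mathbb R^d$, possibly degenerate, and write $\frac12\theta(s,t)=s\cdot\Lambda t$. The matrices $\Lambda,\Lambda',\Delta$ below are always real and skew-symmetric. For a test function space $E\subset S$, $v\in E'$ and $f,h\in E$, put
$$V_hv(x,\xi)=\langle v,M_{-\xi}T_xh\rangle,\qquad (v*_\Lambda f)(s)=V_{\check f}v(s,\Lambda s).$$
Here $V_h$ is the short-time Fourier transform. The twisted convolutions of [S12] are $v\circledast_\theta f=v*_\Lambda f$ and $f\circledast_\theta v=v*_{-\Lambda}f$.

Let $\mathcal C_\Lambda$ be the space of $v\in E'$ for which $f\mapsto v*_\Lambda f$ is a continuous operator on $E$. The left, right and two-sided multiplier spaces are
$$\mathcal C_\Lambda,\qquad \mathcal C_{-\Lambda},\qquad \mathcal C_\theta(E)=\mathcal C_\Lambda\cap\mathcal C_{-\Lambda},$$
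and $C(E)=\mathcal C_0$ is the space of ordinary convolutors. Let $M(E)$ be the space of continuous functions that act continuously on $E$ by multiplication. Both $\mathcal C_\Lambda$ and $M(E)$ carry the topology of uniform convergence on bounded subsets of $E$.

If $E=\widehat F$, the Fourier transform identifies $\mathcal C_\Lambda$, $\mathcal C_{-\Lambda}$, $\mathcal C_\theta(E)$ with the Moyal multiplier algebras $\mathcal M_{\theta,L}(F)$, $\mathcal M_{\theta,R}(F)$, $\mathcal M_\theta(F)$. It also identifies $C(E)$ with $M(F)$, and $M'(E)$ with $C'(F)$ [S12, §§4–5].

### Known results

The main theorem of [S12] (Theorems 1 and 2 there) assumes the following.

> **(H)** $E\ne0$ is a complete nuclear barrelled space continuously included in $S$, and $\theta$ is nondegenerate. Multiplication by $e^{-i\theta/2}$ and the shear $H(s,t)\mapsto H(s,s-t)$ are continuous operators on the completed projective tensor product $E\widetilde\otimes E$.

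It concludes that, if moreover $E$ is dense in $M(E)$, then
$$M'(E)\subset\mathcal C_\theta(E),\qquad\text{equivalently}\qquad C'(F)\subset\mathcal M_\theta(F).\tag{1}$$
For Gelfand–Shilov spaces this inclusion is developed in [S11, S19, S20, S21]. The strongest version I know is [S21]. For spaces defined by general weight sequences, it identifies $C'(F)$ with an explicit Palamodov space and proves that the inclusion is continuous. Related symbol classes appear in [CT].

Exact descriptions are known in two special situations. For Fourier-invariant spaces the multipliers can be described through their Weyl operators; for instance $\mathcal M_{\theta,L}(S(\mathbb R^{2n}))\cong\mathcal L(S(\mathbb R^n))$ for symplectic $\theta$ [VG]. For $\theta=0$ and concrete spaces there are the descriptions of Palamodov [P], and those obtained with the short-time Fourier transform in [BO, DV, DN]. Our method builds on the latter.

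### New results

**Definition.** A Montel space $E\neq0$, continuously included in $S$, is *admissible* if reflection, translations and modulations are continuous operators on $E$, and
$$\sup_x|f(x)|\,p(T_xh)^k<\infty,\qquad \sup_\xi|\hat f(\xi)|\,p(M_\xi h)^k<\infty\tag{A}$$
for all $f,h\in E$, $k\in\mathbb N$ and continuous seminorms $p$. Montel spaces are barrelled by definition.

We attach to $E$ three classes of functions $\mathbb R^d\to[0,\infty)$:

- $\mathcal A$ consists of all $a$ with $a\le\sup_{f\in Q}|f|$ for some bounded $Q\subset E$;
- $\mathcal B$ consists of all $b$ with $b\le\sup_{f\in Q}|\hat f|$ for some bounded $Q\subset E$;
- $\mathcal W$ consists of all $w$ such that $wa$ is bounded for every $a\in\mathcal A$.

Call $\Lambda$ *compatible* if for each $a\in\mathcal A$ there is $b\in\mathcal B$ with $a\le b\circ\Lambda$.

**Proposition 0.** *Under* (H), *$E$ is admissible and $\Lambda$ is compatible.*

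For $K\ge0$ on $\mathbb R^{2d}$, consider the conditions
$$\forall b\in\mathcal B\ \ \exists a\in\mathcal A:\qquad K(x,\xi)\,b(\xi-\Lambda x)\le a(x),\tag{K$_\Lambda$}$$
$$\exists a\in\mathcal A\ \ \forall b\in\mathcal B\ \ \exists C:\qquad K(x,\xi)\,b(\xi-\Lambda x)\le Ca(x).\tag{U$_\Lambda$}$$
For any function $K$ on $\mathbb R^{2d}$ put
$$\|K\|^\Lambda_{w,b}=\sup_{x,\xi}|K(x,\xi)|\,w(x)\,b(\xi-\Lambda x).$$

In Theorems A–C, $E$ is admissible and $g\in E\setminus\{0\}$ is any fixed window.

**Theorem A.** *$E$ is closed under $*_\Lambda$ if and only if $\Lambda$ is compatible. In that case the following are equivalent for $v\in E'$:*

(i) *$v\in\mathcal C_\Lambda$;*

(ii) *$|v*_\Lambda f|\in\mathcal A$ for every $f\in E$;*

(iii) *$|V_gv|$ satisfies* (K$_\Lambda$).

*The seminorms $\|V_gv\|^\Lambda_{w,b}$, with $w\in\mathcal W$ and $b\in\mathcal B$, define the topology of $\mathcal C_\Lambda$. The space $E$ is sequentially dense in $\mathcal C_\Lambda$ and in $\mathcal C_\theta(E)$.*

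Call $\Delta$ *resonant* if there is an unbounded set $X\subset\mathbb R^d$ with $1_X\cdot(b\circ\Delta)\in\mathcal A$ for all $b\in\mathcal B$. Call $\Delta$ *subcritical* if there is a single $b\in\mathcal B$ with $a=O(b\circ\Delta)$ for all $a\in\mathcal A$.

**Theorem B.** *Let $\Lambda,\Lambda'$ be compatible and let $\Delta=\Lambda'-\Lambda$.*

1. *If $\Delta$ is not resonant, then $\mathcal C_\Lambda=\mathcal C_{\Lambda'}$ as sets. If $\Delta$ is resonant, neither space contains the other.*
2. *$\mathcal C_\Lambda=\mathcal C_{\Lambda'}$ as locally convex spaces if and only if $\Delta$ is subcritical.*
3. *If $\Lambda$ is not resonant, then $\mathcal C_\theta(E)=C(E)$ as sets. Otherwise neither contains the other.*

Call a class of nonnegative functions *projective* if it has the form $\{a: w_ja\text{ is bounded for all }j\}$ for a sequence of functions $w_j\ge1$. Call it *inductive* if it contains a sequence $(a_j)$ such that each member is $O(a_j)$ for some $j$.

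For a continuous $\omega\ge0$ tending to $\infty$ at infinity, let $[\omega]_\forall$ and $[\omega]_\exists$ be the classes of $a\ge 0$ with $a=O(e^{-\lambda\omega})$ for all, respectively some, $\lambda>0$. The first is projective and the second is inductive.

**Theorem C.** *Let $\Lambda$ be compatible.*

1. *$E$ is dense in $M(E)$, and $M'(E)$ consists of the $v\in E'$ for which $|V_gv|$ satisfies* (U$_\Lambda$).
2. *If one of $\mathcal A,\mathcal B$ is projective and the other inductive, then $\mathcal C_\Lambda=\mathcal C_{-\Lambda}=C(E)=M'(E)$ as sets.*
3. *If $(\mathcal A,\mathcal B)$ equals $([\omega]_\forall,[\sigma]_\forall)$ or $([\omega]_\exists,[\sigma]_\exists)$, then $M'(E)\subsetneq\mathcal C_\theta(E)$.*

Thus (1) is the implication (U$_\Lambda$) $\Rightarrow$ (K$_\Lambda$). It needs neither the density hypothesis nor the tensor product hypotheses.

The spaces in the next statement are recalled in §8. Upper indices govern smoothness.

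**Corollary D.** *Let $\theta\neq0$.*

1. *Let $F$ be a nontrivial space $S^{\{m\}}_{\{n\}}$ or $S^{(m)}_{(n)}$, with $m_k\le CL^kn_k$ for some $C,L$. Then $\mathcal M_{\theta,L}(F)=M(F)$ as locally convex spaces if and only if $(m_k/n_k)^{1/k}\to0$, and likewise for $\mathcal M_{\theta,R}(F)$. If $m=n$, the spaces $\mathcal M_{\theta,L}(F)$ for distinct $\theta$ are pairwise incomparable.*
2. *Let $F$ be a nontrivial space $S^\beta_\alpha$ with $\alpha>\beta>0$, or let $F=\mathscr S^\beta$ with $\beta>0$. Then*
$$C'(F)\subsetneq\mathcal M_{\theta,L}(F)=\mathcal M_{\theta,R}(F)=M(F).$$
3. *For $F=S^\beta$ with $\beta>0$, these four spaces coincide as sets.*

For example, take $\alpha>\beta>0$. By Palamodov's description of $M(S^\beta_\alpha)$ (see [S11, Theorem 1]), the Moyal multipliers of $S^\beta_\alpha$ are exactly the smooth functions $u$ such that
$$\forall\varepsilon>0\ \exists B,C:\qquad|\partial^\kappa u(x)|\le CB^{|\kappa|}\kappa^{\beta\kappa}e^{\varepsilon|x|^{1/\alpha}}\quad\text{for all }x,\kappa.$$
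The known inclusion (1) covers only those $u$ for which $B$ is independent of $\varepsilon$ [S11, Theorem 2]. Parts 2 and 3 also show that the inclusion in [S12, Theorem 4] is strict, while the one in [S12, Theorem 5] is an equality.

## 2. The classes $\mathcal A$ and $\mathcal B$

In §§2–6, $E$ is admissible. We use barrelledness in the following form.

> **(B)** A pointwise finite supremum of continuous seminorms on $E$ is a continuous seminorm.

In particular, if $w|f|$ is bounded for each $f\in E$, then $f\mapsto\sup w|f|$ is continuous, and so $w\in\mathcal W$. By (A), the function $x\mapsto p(T_xh)^k$ belongs to $\mathcal W$.

For nonnegative functions put $(a_1\diamond a_2)(x)=\sup_ya_1(y)a_2(x-y)$.

**Lemma 1.** *For $a\ge0$ the following are equivalent:*

(a) *$a\in\mathcal A$;*

(b) *$wa$ is bounded for all $w\in\mathcal W$;*

(c) *the family $\{a(x)T_x\}_x$ is equicontinuous on $E$.*

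*The class $\mathcal A$ is closed under sums, positive multiples, positive powers, translations, reflection and $\diamond$. It contains the indicator function of every bounded set. Its members decrease rapidly and have continuous majorants in $\mathcal A$. The corresponding statements hold for $\mathcal B$, with $M_\xi$ in place of $T_x$.*

*Proof.* (a) implies (b) by definition. Assume (b) and take $w(x)=p(T_xh)^k$. Then $\{a(x)^{1/k}T_x\}$ is pointwise bounded, hence equicontinuous, for every $k\ge1$. Assume (c) and choose $h\in E$ with $h(0)=1$. The bounded set $\{a(x)T_xh\}$ gives (a).

This argument also proves closure under roots. Since members of $\mathcal A$ are bounded, closure under all positive powers follows. Closure under $\diamond$ follows from (c) and $T_x=T_yT_{x-y}$, and the other closure properties are immediate.

The indicator of a bounded set is dominated by a finite sum of translates of $2|h|$. A bounded $Q\subset E$ is bounded in $S$, so $\sup_{f\in Q}|f|$ is Lipschitz and rapidly decreasing. Finally, $\widehat E$ is admissible, with $\mathcal A$ and $\mathcal B$ exchanged. ∎

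For $w\in\mathcal W$ and $a\in\mathcal A$ we have $wa=O(a^{1/2})$. Hence $\mathcal W\mathcal A\subset\mathcal A$ and $\mathcal W\mathcal W\subset\mathcal W$. Members of $\mathcal W$ are locally bounded. All three classes are stable under multiplication by $1+|\cdot|$.

The matrix $0$ is compatible. If $\Lambda$ is compatible, then so is $-\Lambda$, and for $a\in\mathcal A$, $b\in\mathcal B$ there is $b'\in\mathcal B$ with
$$a(x)b(\xi)\le a(x)^{1/2}b'(\xi\pm\Lambda x),\qquad a(x)b(\xi\pm\Lambda x)\le a(x)^{1/2}b'(\xi).\tag{2}$$
Indeed, choose an even $b_1\in\mathcal B$ with $a^{1/2}\le b_1\circ\Lambda$, and take $b'=b\diamond b_1$.

Let $\mathcal P$ be the class of functions $\rho\ge0$ on $\mathbb R^{2d}$ such that $\rho(x,\xi)\le a(x)b(\xi)$ for some $a\in\mathcal A$ and $b\in\mathcal B$. It is closed under positive powers, and $\{\rho(z)\pi(z)\}_z$ is equicontinuous for each $\rho\in\mathcal P$.

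In particular, $z\mapsto\pi(z)h$ is locally bounded in $E$. Since $E$ is Montel, the topologies of $E$ and $S$ agree on bounded subsets of $E$. So this map is continuous into $E$.

We integrate in $E$ by the following principle.

> **(I)** Let $\phi:\mathbb R^n\to E$ be continuous and let $c$ be a measurable scalar function. Suppose $c(y)\phi(y)\in r(y)Q$, where $r\ge0$ is integrable and $Q$ is bounded, closed and absolutely convex. Then the pointwise integral $\int c\phi$ lies in $\|r\|_1Q$, and it commutes with every $v\in E'$.

To see this, note that $v\mapsto\int c\langle v,\phi\rangle$ is bounded by $\|r\|_1\sup_Q|v|$. By reflexivity and the bipolar theorem it is given by an element of $\|r\|_1Q$. Point evaluations identify that element.

## 3. The short-time Fourier transform

Choose $\gamma\in E$ with $(2\pi)^d\int g\gamma=1$. A multiple of a suitable $M_\xi g$ will do, since $\widehat{g^2}\ne0$. Put
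$$\Gamma G=\int G(z)\pi(z)\gamma\,dz.$$
The classical inversion formula [Gr] states that $f=\Gamma V_gf$ for $f\in S$, with convergence in $S$. Hence $E$ is dense in $S$, and $S'\subset E'$.

**Lemma 2.**

(a) *If $Q\subset E$ is bounded, then $\sup_{f,h\in Q}|V_hf|\in\mathcal P$.*

(b) *If $\rho\in\mathcal P$, then $\{\Gamma G: G\text{ measurable},\ |G|\le\rho\}$ is a bounded subset of $E$.*

(c) *For $v\in E'$ and $f\in E$,*
$$\langle v,f\rangle=\int V_gv(z)\,\langle\pi(z)\gamma,f\rangle\,dz.\tag{3}$$
*A set $Q\subset E'$ is a bounded subset of $E$ if and only if $\sup_{v\in Q}|V_gv|\in\mathcal P$.*

(d) *For each bounded $Q\subset E$ there is a bounded, closed, absolutely convex $Q'\subset E$ with $f\in\|f\|_\infty^{1/2}Q'$ for all $f\in Q$.*

(e) *For each continuous seminorm $p$ there is $W\ge0$ such that $p(f)\le\sup W|V_gf|$ on $E$ and $W\rho$ is bounded for every $\rho\in\mathcal P$.*

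(f) *A linear map $L:E\to E$ is continuous if $f\mapsto(Lf)(t)$ is continuous for each $t$.*

*Proof.* (a) We use the geometric mean argument of [GZ]. The function $|V_hf(x,\xi)|$ is bounded both by $(|f|*|\check h|)(x)$ and by $(|\hat f|*|\hat h|)(\xi)$. For continuous $a_1,a_2\in\mathcal A$,
$$a_1*a_2\le\|a_2^{1/2}\|_1\;a_1\diamond a_2^{1/2}\in\mathcal A,$$
and the same holds in $\mathcal B$. Thus $|V_hf(x,\xi)|\le a(x)^{1/2}b(\xi)^{1/2}$, with $a\in\mathcal A$ and $b\in\mathcal B$ depending only on $Q$.

(b) We may assume $\rho$ continuous. Apply (I) with $r=\rho^{1/2}$.

(c) Write the inversion formula for $f$ with $g$ and $\gamma$ exchanged. By (a) and (I) we may apply $v$ under the integral. Replacing $\xi$ by $-\xi$ gives (3). If $|V_gv|\in\mathcal P$, then (3) says that $v=\Gamma V_gv$. The last assertion now follows from (a) and (b).

(d) Take $\rho\in\mathcal P$ with $|V_gf|\le\rho$ for $f\in Q$. Since also $|V_gf|\le\|g\|_1\|f\|_\infty$, we have
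$$|V_gf|\le\|f\|_\infty^{1/2}(\|g\|_1\rho)^{1/2}.$$
Apply (c).

(e) We have $p(f)\le\int|V_gf(z)|\,p(\pi(z)\gamma)\,dz$. Take $W(z)=C(1+|z|)^{2d+1}p(\pi(z)\gamma)$.

(f) By (B), $f\mapsto\|Lf\|_\infty$ is continuous. Hence each functional $f\mapsto V_g(Lf)(z)$ is continuous. By (a) and (B), so is $f\mapsto\sup W|V_g(Lf)|$. Apply (e). ∎

By Lemma 1, a function $K\geq 0$ satisfies (K$_\Lambda$) if and only if all the quantities $\|K\|^\Lambda_{w,b}$ are finite.

**Lemma 3.**

(a) *For each bounded $Q\subset E$ there is $\rho\in\mathcal P$ with $|V_hv|\le|V_gv|\diamond\rho$ for all $h\in Q$ and $v\in E'$.*

(b) *Let $\Lambda$ be compatible. Given $\rho\in\mathcal P$, $w\in\mathcal W$ and $b\in\mathcal B$, there are $w'\in\mathcal W$ and $b'\in\mathcal B$ with $\|K\diamond\rho\|^\Lambda_{w,b}\le\|K\|^\Lambda_{w',b'}$ for all $K\ge0$.*

*Proof.* (a) This is the usual change of window [Gr]. We have $|V_h(\pi(z')\gamma)(z)|=|V_h\gamma(z-z')|$. So (3) and Lemma 2(a) give $|V_hv|\le|V_gv|*\rho_1$ for a continuous $\rho_1\in\mathcal P$. Take $\rho=\|\rho_1^{1/2}\|_1\,\rho_1^{1/2}$.

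(b) Let $\rho(x,\xi)\le a_0(x)b_0(\xi)$ and $a_0^{1/2}\le b_1\circ\Lambda$. Put
$$w'(y)=\sup_xw(x)a_0(x-y)^{1/2},\qquad b'=b\diamond\check b_0\diamond b_1.$$
For $a\in\mathcal A$ we have $\sup w'a=\sup w\cdot(a\diamond a_0^{1/2})<\infty$, so $w'\in\mathcal W$. Since
$$\eta-\Lambda y=(\xi-\Lambda x)+(\eta-\xi)+\Lambda(x-y),$$
we get
$$w(x)\,b(\xi-\Lambda x)\,\rho(x-y,\xi-\eta)\le w'(y)\,b'(\eta-\Lambda y).$$
Multiply by $K(y,\eta)$ and take suprema. ∎

## 4. Proof of Theorem A

The main step is that the whole short-time Fourier transform of $v*_\Lambda f$ is controlled by short-time Fourier transforms of $v$ on the graph of $\Lambda$.

**Lemma 4.** *Let $\Lambda$ be compatible and let $Q\subset E$ be bounded. There are $b\in\mathcal B$ and a bounded $Q'\subset E$ such that*
$$|V_g(v*_\Lambda f)(x,\xi)|\le b(\xi-\Lambda x)\sup_{h\in Q'}|V_hv(x,\Lambda x)|\tag{4}$$
*whenever $v\in E'$, $f\in Q$, and the continuous function $v*_\Lambda f$ is bounded.*

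*Proof.* For $f\in Q$ and $\zeta\in\mathbb R^d$ put
$$h_{f,\zeta}=\int g(r)e^{-i\zeta\cdot r}M_{-\Lambda r}T_r\check f\,dr.$$
The family $\{|g(r)|^{1/3}T_r\}$ is equicontinuous. By compatibility, so is $\{|g(r)|^{1/3}M_{-\Lambda r}\}$. Also $|g|^{1/3}$ is integrable. By (I), the functions $h_{f,\zeta}$ form a bounded subset of $E$.

Skew-symmetry gives $h_{f,\zeta}(t)=V_fg(t,\zeta-\Lambda t)$. By Lemma 2(a) and (2), there is $b_1\in\mathcal B$ with $\|h_{f,\zeta}\|_\infty\le b_1(\zeta)$ for all $f\in Q$. Lemma 2(d) then gives
$$h_{f,\zeta}\in b(\zeta)Q',\qquad b=b_1^{1/2},$$
for a bounded set $Q'$.

Finally,
$$(v*_\Lambda f)(x+r)=e^{ir\cdot\Lambda x}\,\langle v,\,M_{-\Lambda x}T_x\,M_{-\Lambda r}T_r\check f\rangle.$$
Multiply by $g(r)e^{-i\xi\cdot(x+r)}$ and integrate in $r$. By (I),
$$V_g(v*_\Lambda f)(x,\xi)=e^{-i\xi\cdot x}\,V_{h_{f,\zeta}}v(x,\Lambda x),\qquad\zeta=\xi-\Lambda x.$$
This proves (4). ∎

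Assume first that $\Lambda$ is compatible. The implication (i) $\Rightarrow$ (ii) is trivial.

**(ii) $\Rightarrow$ (iii).** Let $w\in\mathcal W$ and $b\in\mathcal B$. The set
$$Q_b=\{f:\check f=b(\eta)M_{-\eta}g\text{ for some }\eta\in\mathbb R^d\}$$
is bounded in $E$, and
$$\|V_gv\|^\Lambda_{w,b}=\sup_{f\in Q_b}\,\sup_x\,w(x)\,|(v*_\Lambda f)(x)|.\tag{5}$$
By (ii) and (B), the inner supremum is a continuous seminorm in $f$. Hence (5) is finite.

**(iii) $\Rightarrow$ (i).** Apply Lemma 3 with $b=1_{\{0\}}$. For each bounded $Q'\subset E$ and each $w\in\mathcal W$ we obtain $w',b'$, independent of $v$, with
$$\sup_{h\in Q'}\,\sup_x\,w(x)\,|V_hv(x,\Lambda x)|\le\|V_gv\|^\Lambda_{w',b'}.\tag{6}$$
Under (iii) the right side is finite. In particular, every $v*_\Lambda f$ is bounded.

Given a bounded $Q$, take $b$ and $Q'$ from Lemma 4. By (6) and Lemma 1, the function
$$N(x)=\sup_{h\in Q'}|V_hv(x,\Lambda x)|$$
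belongs to $\mathcal A$. By (4) and (2), $|V_g(v*_\Lambda f)|\in\mathcal P$ for $f\in Q$. So $v*_\Lambda f\in E$ by Lemma 2(c). The operator $f\mapsto v*_\Lambda f$ is continuous by Lemma 2(f).

**The topology.** By (5), each $\|V_gv\|^\Lambda_{w,b}$ is a continuous seminorm on $\mathcal C_\Lambda$. Conversely, let $p$ be a continuous seminorm and $Q$ a bounded set. Take $W$ from Lemma 2(e) and $b,Q'$ from Lemma 4. By (2), the function
$$w(x)=\sup_\xi W(x,\xi)\,b(\xi-\Lambda x)$$
belongs to $\mathcal W$. Then (4) and (6) give
$$\sup_{f\in Q}p(v*_\Lambda f)\le\sup wN\le\|V_gv\|^\Lambda_{w',b'}.$$

**Density.** Let $v\in\mathcal C_\Lambda$. Put $v_n=\Gamma(1_{|z|\le n}V_gv)\in E$ and $K_n=1_{|z|>n}|V_gv|$. As in Lemma 3(a), $|V_g(v-v_n)|\le K_n\diamond\rho$ for a fixed $\rho\in\mathcal P$. Since $|z|\le C(1+|x|)(1+|\xi-\Lambda x|)$, Lemma 3(b) gives
$$\|V_g(v-v_n)\|^\Lambda_{w,b}\le\|K_n\|^\Lambda_{w',b'}\le\frac Cn\,\|V_gv\|^\Lambda_{(1+|\cdot|)w',\,(1+|\cdot|)b'}\longrightarrow0.$$
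The sequence $(v_n)$ does not depend on $\Lambda$, so this also proves density in $\mathcal C_\theta(E)$.

**Closure of $E$ under $*_\Lambda$.** If $\Lambda$ is compatible, every element of $E$ satisfies (iii) by Lemma 2(a). Hence $E*_\Lambda E\subset E$.

Conversely, suppose $E*_\Lambda E\subset E$. The product is separately continuous by Lemma 2(f). By (B), it maps products of bounded sets to bounded sets. Put $u=g*_\Lambda\check\gamma$, so that $u(0)=\int g\gamma\neq0$. A change of variable gives
$$(T_yg)*_\Lambda(T_{-y}\check\gamma)=M_{\Lambda y}u.$$
Let $a\in\mathcal A$. Multiplying each factor by $a(y)^{1/2}$ shows that $\{a(y)M_{\Lambda y}u\}_y$ is bounded. Choose $\eta$ with $\hat u(\eta)\ne0$. Then
$$b(\xi)=|\hat u(\eta)|^{-1}\sup_ya(y)\,|\hat u(\xi+\eta-\Lambda y)|$$
belongs to $\mathcal B$, and $a\le b\circ\Lambda$. ∎

## 5. Proof of Theorem B

Put $\rho_0=|V_g\gamma|$. Then $\rho_0\in\mathcal P$ and $\rho_0(0)=(2\pi)^{-d}$.

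**Lemma 5.** *Let $Z\subset\mathbb R^{2d}$ be unbounded. There are $v\in E'$ and points $z_j\in Z$ with $|z_j|\to\infty$ such that:*

- *$\inf_j|V_gv(z_j)|>0$;*
- *$v\in\mathcal C_\Lambda$ for every compatible $\Lambda$ for which $1_Z$ satisfies* (K$_\Lambda$).

*Proof.* Choose a sequence $z_j\in Z$ with mutual distances at least $R\ge1$. The series $v=\sum_j\pi(z_j)\gamma$ converges in $S'$. Since $\rho_0$ decreases rapidly, $\sum_j\rho_0(z-z_j)^{1/2}$ is bounded in $z$. Hence
$$|V_gv|\le C\;1_Z\diamond\rho_0^{1/2},$$
and the second assertion follows from Lemma 3(b) and Theorem A.

For large $R$ we have $\sum_{i\ne j}\rho_0(z_j-z_i)\le\rho_0(0)/2$ for all $j$. Then $|V_gv(z_j)|\ge\rho_0(0)/2$. ∎

Resonance and subcriticality are unchanged when $\Delta$ is replaced by $-\Delta$. For $b,b_1\in\mathcal B$ we have
$$b(\xi-\Lambda'x)\,b_1(\Delta x)\le(b\diamond b_1)(\xi-\Lambda x).\tag{7}$$

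**Part 1.** Suppose $\Delta$ is not resonant. Let $v\in\mathcal C_\Lambda$ and $b\in\mathcal B$, and put
$$k(x)=\sup_\xi|V_gv(x,\xi)|\,b(\xi-\Lambda'x).$$
By (7) and Theorem A, $k\cdot(b_1\circ\Delta)\in\mathcal A$ for all $b_1\in\mathcal B$. Taking indicators of balls for $b_1$ shows that $k$ is finite and locally bounded.

If $k\notin\mathcal A$, then $wk$ is unbounded for some $w\in\mathcal W$. Since $wk$ is locally bounded, the set $X=\{wk\ge1\}$ is unbounded. But
$$1_X\cdot(b_1\circ\Delta)\le wk\cdot(b_1\circ\Delta)\in\mathcal A\qquad\text{for all }b_1\in\mathcal B,$$
so $\Delta$ would be resonant. Hence $k\in\mathcal A$, and $v\in\mathcal C_{\Lambda'}$. The reverse inclusion follows by symmetry.

Now suppose $\Delta$ is resonant, with set $X$. Put $Z=\{(x,\Lambda'x):x\in X\}$. Then $1_Z$ satisfies (K$_\Lambda$). Lemma 5 gives $v\in\mathcal C_\Lambda$ such that $(v*_{\Lambda'}\check g)(x)=V_gv(x,\Lambda'x)$ does not tend to zero at infinity. So $v\notin\mathcal C_{\Lambda'}$. By symmetry the other inclusion fails as well.

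**Part 2.** The matrix $\Delta$ is subcritical if and only if $w_1\cdot(b_1\circ\Delta)\ge1$ for some $w_1\in\mathcal W$ and $b_1\in\mathcal B$. If this holds, (7) gives
$$\|K\|^{\Lambda'}_{w,b}\le\|K\|^\Lambda_{ww_1,\;b\diamond b_1}.$$
Together with the symmetric estimate, this proves topological equality.

Conversely, topological equality gives $w,b$ with
$$\sup_x|V_gv(x,\Lambda'x)|\le\|V_gv\|^\Lambda_{w,b}\qquad(v\in E).$$
Take $v=\pi(z)\gamma$ with $z=(y,\Lambda'y)$. Then $|V_gv|=1_{\{z\}}\diamond\rho_0$. Lemma 3(b) yields $(2\pi)^{-d}\le w'(y)\,b'(\Delta y)$, with $w',b'$ independent of $y$. So $\Delta$ is subcritical.

**Part 3.** If $\Lambda$ is not resonant, apply Part 1 to the pairs $(\pm\Lambda,0)$. If $\Lambda$ is resonant, with set $X$, then Part 1 gives $C(E)\not\subset\mathcal C_\Lambda$. Moreover, $1_{X\times\{0\}}$ satisfies both (K$_\Lambda$) and (K$_{-\Lambda}$). So Lemma 5 gives an element of $\mathcal C_\theta(E)\setminus C(E)$. ∎

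## 6. Proof of Theorem C

**Part 1: density.** Let $Q\subset E$ be bounded and let $h\in E$. By (I), the functions
$$f\,T_xh=(2\pi)^{-d}\int\hat h(\xi)e^{-ix\cdot\xi}M_\xi f\,d\xi\qquad(f\in Q,\ x\in\mathbb R^d)$$
form a bounded subset of $E$. Also $\|fT_xh\|_\infty=(|f|\diamond|\check h|)(x)$. By Lemma 2(d) there are a continuous $a\in\mathcal A$ and a bounded, closed, absolutely convex $Q'$ with
$$f\,T_xh\in a(x)Q'\qquad(f\in Q,\ x\in\mathbb R^d).\tag{8}$$
In particular, $E$ is closed under pointwise products. By Lemma 2(f) and (B), it embeds continuously in $M(E)$.

Take $h=(2\pi)^dg\gamma$, so that $\int h=1$, and put $e_n=\int_{|x|\le n}T_xh\,dx\in E$. By (8) and (I),
$$(1-e_n)f\in\Big(\int_{|x|>n}a\Big)Q'\qquad(f\in Q).$$
Hence, for every $u\in M(E)$, the functions $ue_n\in E$ converge to $u$ in $M(E)$.

**Part 1: the dual.** By density, $M'(E)$ is the set of $v\in E'$ for which there are a bounded set $Q$ and a continuous seminorm $p$ with
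$$|\langle v,k\rangle|\le\sup_{f\in Q}p(kf)\qquad(k\in E).\tag{9}$$
Assume (9). Take $k=M_{-\xi}T_xg$ and use (8) with $h=g$. For every $b\in\mathcal B$,
$$|V_gv(x,\xi)|\,b(\xi)\le a(x)\sup_{h'\in Q'}p\big(b(\xi)M_{-\xi}h'\big)\le C_b\,a(x).$$
So $|V_gv|$ satisfies (U$_0$).

Next, condition (U$_0$) for a function $K$ is equivalent to an estimate
$$K(x,\xi)\le a(x)\,q(\xi),\tag{10}$$
where $a\in\mathcal A$ is continuous and $qb$ is bounded for every $b\in\mathcal B$. Indeed, given (U$_0$) with a continuous $a\neq0$, take $q(\xi)=\sup\{K(x,\xi)/a(x):a(x)>0\}$.

Suppose that $K=|V_gv|$ satisfies (10). Put
$$p(f)=\sup_\xi(1+|\xi|)^{d+1}q(\xi)\,|\hat f(-\xi)|,\qquad Q=\{a(x)^{1/2}T_x\gamma:x\in\mathbb R^d\}.$$
Then $p$ is continuous by (B), and $Q$ is bounded. Since $\langle\pi(x,\xi)\gamma,k\rangle=\widehat{kT_x\gamma}(-\xi)$, formula (3) gives
$$|\langle v,k\rangle|\le\sup_{f\in Q}p(kf)\iint a(x)^{1/2}(1+|\xi|)^{-d-1}\,dx\,d\xi.$$
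This is (9), up to a constant factor.

Finally, if $K$ satisfies (10), then (2) gives
$$K(x,\xi\pm\Lambda x)\,b(\xi)\le a(x)^{1/2}\,(qb')(\xi\pm\Lambda x)\le C_b\,a(x)^{1/2}.$$
So (U$_0$) is preserved by the shears $\xi\mapsto\xi\pm\Lambda x$. It is therefore equivalent to (U$_\Lambda$).

**Part 2.** We use the diagonal argument behind Mackey's countability condition. If $(c_k)$ is a sequence in a projective class, there are $\varepsilon_k>0$ such that $\sup_k\varepsilon_kc_k$ lies in the class. It suffices to arrange $\varepsilon_kw_jc_k\le1$ for $j\le k$.

Let $v\in\mathcal C_\Lambda$. For $b\in\mathcal B$ put
$$K_b(x)=\sup_\xi|V_gv(x,\xi)|\,b(\xi-\Lambda x).$$
Then $K_b\in\mathcal A$ by Theorem A.

Suppose $\mathcal A$ is projective and $\mathcal B$ is inductive, with sequence $(b_k)$. Then $a=\sup_k\varepsilon_kK_{b_k}$ lies in $\mathcal A$ for suitable $\varepsilon_k>0$, and (U$_\Lambda$) holds with this $a$.

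Suppose instead that $\mathcal B$ is projective and $\mathcal A$ is inductive, with sequence $(a_k)$. If (U$_\Lambda$) fails, then for each $k$ there is $b_k\in\mathcal B$ such that $K_{b_k}$ is not $O(a_k)$. Choose $\varepsilon_k>0$ with $b=\sup_k\varepsilon_kb_k\in\mathcal B$. Then $K_b\ge\varepsilon_kK_{b_k}$, so $K_b$ is not $O(a_k)$ for any $k$. This contradicts $K_b\in\mathcal A$.

In both cases $\mathcal C_\Lambda=M'(E)$. The same argument applies to $-\Lambda$ and to $0$.

**Part 3.** If $\Lambda$ is resonant, then $\mathcal C_\theta(E)\not\subset C(E)$ by Theorem B, whereas $M'(E)\subset C(E)$. If $\Lambda$ is not resonant, then $\mathcal C_\theta(E)=C(E)$. So it suffices to prove $C(E)\ne M'(E)$.

The set $Z=\{(x,\xi):\omega(x)=\sigma(\xi)\}$ is unbounded. If $b=O(e^{-\lambda\sigma})$, then $\sup_\xi1_Z(\cdot,\xi)b(\xi)=O(e^{-\lambda\omega})$. So $1_Z$ satisfies (K$_0$). Take $v\in C(E)$ and $z_j=(x_j,\xi_j)$ from Lemma 5. Since $z_j\in Z$ and $|z_j|\to\infty$, we have $|x_j|\to\infty$.

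Suppose that $|V_gv|$ satisfies (U$_0$) with some $a\in\mathcal A$. After adding $e^{-\omega^2}$, we may assume $a>0$. The function
$$b(\xi)=\sup_x1_Z(x,\xi)\,a(x)^{1/2}$$
belongs to $\mathcal B$, by the estimate above with $x$ and $\xi$ exchanged. Evaluating (U$_0$) at $z_j$ gives $a(x_j)^{1/2}\le Ca(x_j)$. This is impossible, since $0<a(x_j)\to0$. ∎

## 7. Proof of Proposition 0

Assume (H). A complete nuclear barrelled space is Montel [Sch]. By [S12, Proposition 3], $E\widetilde\otimes E$ is continuously included in $S(\mathbb R^{2d})$.

For $u\in E'$ the slice map $u\otimes\mathrm{id}:E\widetilde\otimes E\to E$ is continuous. If $u$ ranges over an equicontinuous set, the slices of a fixed $H$ form a bounded set. The functionals $\delta_s:f\mapsto f(s)$ and $\epsilon_\xi:f\mapsto\hat f(\xi)$ give the slices $H(s,\cdot)$ and $\int H(s,\cdot)e^{-i\xi\cdot s}ds$.

**Invariance.** Let $\Omega$ be the nonempty open set of points at which some element of $E$ does not vanish. Slicing $f(s)h(s-t)$ shows that $h(s-\cdot)\in E$ whenever $h\in E$ and $s\in\Omega$. Hence $\Omega-\Omega\subset\Omega$. So $\Omega$ is an open subgroup of $\mathbb R^d$, and $\Omega=\mathbb R^d$.

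The same slices now show that $h\mapsto h(s-\cdot)$ is continuous on $E$ for every $s$. This gives reflection and translations. The slices of $e^{-i\theta(s,t)/2}f(s)h(t)$ are $f(s)M_{\Lambda s}h$. Since $\Lambda$ is invertible, all modulations are continuous on $E$.

**Condition (A).** Call $w\ge0$ *good* if $w|f|$ is bounded for each $f\in E$. If $w$ is good, then $\{w(s)\delta_s\}$ is equicontinuous. Slicing $f(s)\check h(s-t)$ shows that $w(s)|f(s)|\,p(T_sh)$ is bounded. Thus $s\mapsto w(s)p(T_sh)$ is good as well. Induction from $w=1$ proves the first half of (A).

The function $f(s+t)h(t)$ also belongs to $E\widetilde\otimes E$. It is obtained from $h(s)f(s-t)$ by exchanging the variables and then reflecting the first one. Its slice by $\epsilon_\xi$ is $\hat f(\xi)M_\xi h$. The same induction, with $\epsilon_\xi$ in place of $\delta_s$, proves the second half of (A).

**Compatibility.** Choose $h\in E$ with $\hat h(0)=1$. For each $f\in E$ the slices $f(s)M_{\Lambda s}h$ form a bounded set. So $s\mapsto p(M_{\Lambda s}h)$ is good, and it lies in $\mathcal W$ by (B). Hence $\{a(s)M_{\Lambda s}h\}_s$ is bounded for every $a\in\mathcal A$. The Fourier transform of $a(s)M_{\Lambda s}h$ takes the value $a(s)$ at $\Lambda s$. So $a\le b\circ\Lambda$ for some $b\in\mathcal B$. ∎

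**Remark.** The hypotheses of Theorem A are strictly weaker than (H), even for nondegenerate $\theta$. The space $\mathscr D=C_c^\infty(\mathbb R^d)$ is clearly admissible, and every $\Lambda$ is compatible for it. However, the shear is not continuous on $\mathscr D\widetilde\otimes\mathscr D$ with the projective topology.

To see this, let $e$ be the first basis vector, and put $u_1(f)=\sum_{j\ge1}f(je)$ and $u_2(f)=\sum_{j\ge1}\partial_1^jf(je)$. If the shear were continuous, the form
$$(f,h)\mapsto\langle u_1\otimes u_2,\,f(s)h(s-t)\rangle$$
would be jointly continuous. For $h$ supported in $|t|\le1/2$ it equals $\sum_j(-1)^jf(je)\,\partial_1^jh(0)$. All the derivatives $\partial_1^jh(0)$ of such $h$ would then be bounded by multiples of a single $C^N$ norm, which is false.

## 8. Proof of Corollary D

### Spaces defined by sequences

As in [S21, §2], let $m=(m_k)$ be nondecreasing and logarithmically convex, with $m_0=1$ and $m_{k+l}\le CH^{k+l}m_km_l$ for some $C,H\geq1$. Let $n=(n_k)$ satisfy the same conditions. Put
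$$\mu(t)=\sup_k\frac{t^k}{m_k},\qquad\nu(t)=\sup_k\frac{t^k}{n_k},\qquad\|f\|_{A,B}=\sup_{x,\kappa}\frac{\mu(|x|/A)\,|\partial^\kappa f(x)|}{B^{|\kappa|}n_{|\kappa|}},$$
with the conventions $1/\infty=0$ and $0\cdot\infty=0$. The spaces $S^{\{n\}}_{\{m\}}$ and $S^{(n)}_{(m)}$ are the inductive limit ($A,B\to\infty$) and the projective limit ($A,B\to0$) of the corresponding Banach spaces.

We use the following standard facts, recalled in [S21, §2]. Both spaces are Montel. The inductive limit is regular. The Fourier transform exchanges $m$ and $n$. Finally,
$$m_km_l\le m_{k+l},\qquad\mu\big(\tfrac{s+t}2\big)\le\mu(s)\mu(t),\qquad\mu(t)^2\le C\mu(Ht),\tag{11}$$
and likewise for $n$ and $\nu$.

Let $E=\widehat F$ be one of these two spaces. From (11), Leibniz's rule and integration by parts we get
$$\begin{aligned}\|T_xf\|_{2A,B}&\le\mu(|x|/A)\,\|f\|_{A,B},&\qquad|f(x)|&\le\|f\|_{A,B}/\mu(|x|/A),\\ \|M_\xi f\|_{A,2B}&\le\nu(|\xi|/B)\,\|f\|_{A,B},&|\hat f(\xi)|&\le C_A\|f\|_{A,B}/\nu(|\xi|/B).\end{aligned}\tag{12}$$

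In the inductive case, $p(T_xh)=O(\mu(|x|/A))$ for all large $A$, and $|f(x)|=O(1/\mu(|x|/A))$ for some $A$. In the projective case, the first bound holds for some $A$ and the second for all $A$. Iterating the last inequality of (11) gives the first half of (A) in both cases. The second half is proved in the same way. So $E$ is admissible.

Moreover,
$$a\in\mathcal A\iff a=O\big(1/\mu(|\cdot|/A)\big),\qquad b\in\mathcal B\iff b=O\big(1/\nu(|\cdot|/B)\big).\tag{13}$$
Here the bounds are required for some $A,B$ in the inductive case, and for all $A,B$ in the projective case. The right column of (12), together with regularity, gives the forward implications. The left column and Lemma 1(c) give the converses.

**Part 1.** The hypothesis gives $\nu(t)\le C\mu(Lt)$. For $a\in\mathcal A$ put $b(\xi)=\sup\{a(x):\Lambda x=\xi\}$, with $\sup\emptyset=0$. By (13), $b\in\mathcal B$. Thus every $\Lambda$ is compatible.

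We claim that a matrix $\Lambda\ne0$ is subcritical if and only if
$$\nu(Rt)=O(\mu(t))\quad\text{for every }R>0.\tag{14}$$
If (14) holds, take $b=1/\nu(|\cdot|)$ in the inductive case and $b=1/\mu(|\cdot|)$ in the projective case.

Conversely, let $b$ witness subcriticality. In the inductive case, (13) gives a $B$ such that
$$\nu(|\Lambda x|/B)=O\big(\mu(|x|/A)\big)\tag{15}$$
for all $A$. In the projective case put $w=1/(b\circ\Lambda)\in\mathcal W$, and choose $h\in E$ with $h(0)=1$. By (B) and (12),
$$w(x)\le\sup w|T_xh|\le C\mu(|x|/A)$$
for some $A$. By (13), estimate (15) then holds for this $A$ and all $B$. In either case, restricting (15) to a ray outside $\ker\Lambda$ gives (14).

By logarithmic convexity, $m_k=\sup_tt^k/\mu(t)$ and $n_k=\sup_tt^k/\nu(t)$. So (14) is equivalent to $m_k=O(R^{-k}n_k)$ for every $R$, that is, to $(m_k/n_k)^{1/k}\to0$. Now apply Theorem B(2) to the pairs $(\pm\Lambda,0)$.

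If $m=n$, then (13) shows that every $\Delta\ne0$ is resonant, with $X$ a ray outside $\ker\Delta$. Apply Theorem B(1).

**Part 2 for $S^\beta_\alpha$.** This is the inductive case with $m_k=k!^\beta$ and $n_k=k!^\alpha$. The equalities follow from Part 1. By (13),
$$\mathcal A=[\,|x|^{1/\beta}]_\exists,\qquad\mathcal B=[\,|\xi|^{1/\alpha}]_\exists,$$
so Theorem C(3) gives strictness.

### The spaces $\mathscr S^\beta$ and $S^\beta$

These spaces are defined by the norms
$$\sup_{x,\kappa}\,(1+|x|)^N\frac{|\partial^\kappa f(x)|}{B^{|\kappa|}\,|\kappa|!^\beta}.$$
The space $\mathscr S^\beta$ is the projective limit as $N\to\infty$ and $B\to0$. The space $S^\beta$ is the inductive limit, as $B\to\infty$, of the projective limits as $N\to\infty$. Both are complete, nuclear and barrelled [S12, §6], hence Montel. Being a complete (LF)-space, $S^\beta$ is regular.

The estimates (12) hold for these norms, with $n_k=k!^\beta$ and with $(1+|x|)^N$, $N>d$, in place of $\mu(|x|/A)$. The argument above shows that both spaces are admissible and determines their classes. For their Fourier transforms $E$ we obtain
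$$\mathcal B=[\log(1+|\xi|)]_\forall,\qquad\mathcal A=\begin{cases}[\,|x|^{1/\beta}]_\forall&\text{if }F=\mathscr S^\beta,\\ [\,|x|^{1/\beta}]_\exists&\text{if }F=S^\beta.\end{cases}$$
The function $b(\xi)=\exp(-|\xi|^{1/(2\beta)})$ shows that every $\Lambda$ is subcritical, and in particular compatible. For $\mathscr S^\beta$, Theorems B(2) and C(3) complete the proof of Part 2. For $S^\beta$, Theorem C(2) gives Part 3. ∎
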